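\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\done}{\hfill\IEEEQED}

\begin{document}

\title{A Short Proof of the Universal Wyner-Ziv Coding Theorems
for Distortion Constrained Side-Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Wyner-Ziv coding when the channel producing the side-information
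is arbitrary apart from a distortion constraint. Watanabe and Kuzuoka bounded
the optimal rate from above and from below, under a maximum and under an
average distortion constraint. We give a short proof of all of these bounds.
Both upper bounds follow from one code, which works for individual pairs of
sequences. Its bins are generated independently, and its encoder sends a
uniformly chosen bin among those that fit the source sequence. The error
probability is then a ratio of two binomial counts, and a union bound
completes the analysis. The proof needs no Markov lemma, no random
permutation, and no common randomness that must be removed afterwards.
\end{abstract}

\section{Introduction}

Wyner and Ziv \cite{WZ} determined the rate needed to describe a source to a
decoder that observes it through a known memoryless channel. This paper is
about the universal version of their problem introduced by Watanabe and
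Kuzuoka \cite{WK}, in which only the quality of the decoder's observation is
known.

Such a situation arises when the decoder holds an old, coarse copy of the
data, produced by a method that the encoder does not know. In the model of
\cite{WK}, the source $X^n$ is i.i.d., and the copy $Y^n$ comes from any
channel that keeps the distortion between $X^n$ and $Y^n$ below a level $E$,
either with high probability or on average. The smallest rates at which one
code attains distortion $D$ for all such channels are denoted by $R_m(D|E)$
and $R_a(D|E)$, respectively. The two main theorems of \cite{WK} give upper
and lower bounds on these functions.

Most of the work in \cite{WK} goes into the upper bounds, which are proved in
three stages. A code for memoryless channels is built from universal
Slepian-Wolf coding and privacy amplification, in the framework of
\cite{YAG}. It is transferred to general channels by a shared random
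permutation and the method of types. The shared randomness is then reduced
until it can be sent with the message. All three stages are carried out once
for each class.

We replace these stages by a single random coding argument
(Lemma~\ref{lem:code}), which serves both classes. Its analysis uses
Chebyshev's inequality, the tail bounds for a binomial variable, and the union
bound. The only other results that we use are the minimax theorem and, for a
lower bound, the ordinary Wyner-Ziv theorem. Both are also used in \cite{WK}.

We now describe the related work and what we take from it.

The closest later work that we know is on arbitrarily varying remote sources.
There, Budkuley, Dey and Prabhakaran \cite{BDP} obtained bounds of a similar
form for an adversary without a distortion constraint. They use shared
randomness, a binned codebook from which the encoder picks a jointly typical
codeword at random, and a refined Markov lemma. Budkuley, Dey, Jaggi and
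Prabhakaran \cite{BDJP} then removed the shared randomness by Ahlswede's
elimination technique \cite{Ahlswede}.

For a known channel, a very short proof of Wyner-Ziv achievability follows
from the Poisson matching lemma of Li and Anantharam \cite{LA}. Liu and Li
\cite{LL} combined that lemma with a covering of the channel class to treat
information hiding under an unknown attack. We borrow the device of attaching
random marks to words, which the encoder and the decoder compare with two
different distributions. It comes from the sampling protocol of Braverman and
Rao \cite{BR} and from \cite{LA}. A union bound over all inputs, set against a
very small failure probability, is the idea behind \cite{Ahlswede} and
Newman's theorem \cite{Newman}. The use of one additive metric, taken from a
saddle point, for a convex class of channels is familiar from compound
channels; see \cite[Sec.~2.4.4]{SGSM}.

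The proof here differs from the earlier ones in two respects. First, our
encoder is uniform over admissible \emph{bins}, and the bins are independent.
Hence concentration holds within one codebook for all pairs $(x^n,y^n)$ at
once, and covering, packing and de-randomization become one step. Second, the
guarantee of our code is expressed through two additive functions of
$(x^n,y^n)$. Passing to an arbitrary channel then takes only a linear
calculation, and no continuity of a rate-distortion function is needed. The
lower bounds use the same channels as in \cite{WK}. For the maximum distortion
class, a limit point argument replaces the continuity estimate of that paper.

Section~\ref{sec:pre} sets up the problem, and Section~\ref{sec:main} states
the two theorems with an example. They are proved in Sections~\ref{sec:max}
and~\ref{sec:ave}. The Appendix records two textbook facts.

\section{Preliminaries}\label{sec:pre}

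\subsection{Notations}

All alphabets are finite, and logarithms are binary. The set of channels from
$\cX$ to $\cY$ is $\cP(\cY|\cX)$. We write $W^{\times n}$ for the memoryless
extension of $W$, and $W^n$ for an arbitrary channel from $\cX^n$ to $\cY^n$.
The empirical distributions of $x^n$ and $(x^n,y^n)$ are $P_{x^n}$ and
$P_{x^ny^n}$, and $D(\cdot\|\cdot)$ is the relative entropy. The source $X^n$
is i.i.d.\ with law $P_X$. After deleting letters of probability zero, we may
assume that $P_X(x)>0$ for all $x$. For a function $f$ on $\cX\times\cY$, put
\[
f_n(x^n,y^n):=\frac1n\sum_{t=1}^n f(x_t,y_t),\qquad
f(W):=\sum_{x,y}P_X(x)W(y|x)f(x,y).
\]

\subsection{Problem Formulation}

We follow \cite{WK}. Fix $D,E\ge0$ and distortion measures
$e:\cX\times\cY\to[0,\infty)$ and $d:\cX\times\hat\cX\to[0,d_{\max}]$. The
per-letter average of $d$ is $d_n$. For each $x$, both $e(x,\cdot)$ and
$d(x,\cdot)$ are assumed to take the value zero. In particular, there is a
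deterministic channel $W_0$ with $e(W_0)=0$.

The side-information $Y^n$ is the output of $W^n$ on input $X^n$. The
\emph{maximum distortion class} $\cW_m(E)$ consists of the sequences $\{W^n\}$
with
\[
\Pr\{e_n(X^n,Y^n)>E\}\le\delta
\quad\text{for all }\delta>0\text{ and }n\ge n_0(\delta).
\]
Here the function $n_0(\cdot)$ is common to the class, and our proof is valid
for every choice of it. The \emph{average distortion class} $\cW_a(E)$
consists of the sequences with $\mathbb{E}[e_n(X^n,Y^n)]\le E$ for all $n$.

A code is an encoder $\varphi_n:\cX^n\to\cM_n$ together with a decoder
$\psi_n:\cM_n\times\cY^n\to\hat\cX^n$. As in \cite{WK}, the encoder may be
stochastic. Its randomness is private and independent of $(X^n,Y^n)$. We write
$\hat X^n=\psi_n(\varphi_n(X^n),Y^n)$.

\begin{definition}
A rate $R$ is \emph{achievable} for a class if, for every $\varepsilon>0$ and
all large $n$, there is a code with $\frac1n\log|\cM_n|\le R+\varepsilon$ and
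\begin{equation}\label{eq:mean}
\mathbb{E}[d_n(X^n,\hat X^n)]\le D+\varepsilon
\end{equation}
for every member of the class. The least achievable rates for $\cW_m(E)$ and
$\cW_a(E)$ are $R_m(D|E)$ and $R_a(D|E)$.
\end{definition}

We also consider the criterion
\begin{equation}\label{eq:excess}
\Pr\{d_n(X^n,\hat X^n)>D+\varepsilon\}\le\varepsilon,
\end{equation}
which implies \eqref{eq:mean} with $(1+d_{\max})\varepsilon$ in place of
$\varepsilon$. For the class whose only member is $\{W^{\times n}\}$, the least
achievable rate is the Wyner-Ziv function $R_{WZ}(D|W)$. A stochastic encoder
is a mixture of deterministic ones, so it gives no advantage under
\eqref{eq:mean} when the channel is fixed.

\subsection{Heegard-Berger Problem}

In the problem of Heegard and Berger \cite{HB}, one message goes to two
decoders, and decoder $j$ observes $X^n$ through $W_j^{\times n}$. Let
$R_{HB}(D_1,D_2|W_1,W_2)$ be the least $R$ such that, for every
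$\varepsilon>0$ and all large $n$, some code of rate at most $R+\varepsilon$
gives expected distortion at most $D_j+\varepsilon$ at decoder $j$, for
$j=1,2$. We need nothing beyond this definition.

\section{Main Result}\label{sec:main}

\subsection{Additive Form of the Rate and the Distortion}

Following Willems \cite{Willems}, let $\cU$ be the set of maps from $\cY$ to
$\hat\cX$. For $V\in\cP(\cU|\cX)$ and $W\in\cP(\cY|\cX)$, let $(U,X,Y)$ have
law $P_X(x)V(u|x)W(y|x)$, and put
\[
\phi(V,W):=I(U;X|Y),\qquad d(V,W):=\mathbb{E}[d(X,U(Y))].
\]
Both are continuous in $(V,W)$. Define
\begin{align*}
\cW_1(E)&:=\{W:e(W)\le E\},\\
\cV(W,D)&:=\{V:d(V,W)\le D\},\\
\cV(E,D)&:=\textstyle\bigcap_{W\in\cW_1(E)}\cV(W,D).
\end{align*}
These sets are compact and convex. They are nonempty, because $W_0\in\cW_1(E)$
and because $V$ may send $x$ to a constant map of zero distortion. The
Wyner-Ziv theorem \cite{WZ}, in the form given in \cite{Willems}, states that
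\begin{equation}\label{eq:WZ}
R_{WZ}(D|W)=\min_{V\in\cV(W,D)}\phi(V,W).
\end{equation}

Our decoder is described by a further channel $Q\in\cP(\cU|\cY)$. With a pair
$(V,Q)$ we associate two nonnegative functions on $\cX\times\cY$:
\[
\rho(x,y):=\sum_u V(u|x)\,d(x,u(y)),\qquad
\kappa(x,y):=D\big(V(\cdot|x)\,\big\|\,Q(\cdot|y)\big).
\]
Then $\rho(W)=d(V,W)$. Also
$\kappa(W)=\mathbb{E}\log\frac{V(U|X)}{Q(U|Y)}$ and
$\phi(V,W)=\mathbb{E}\log\frac{V(U|X)}{P_{U|Y}(U|Y)}$, so that
\begin{equation}\label{eq:var}
\kappa(W)=\phi(V,W)+\mathbb{E}\log\frac{P_{U|Y}(U|Y)}{Q(U|Y)}\ge\phi(V,W).
\end{equation}

\subsection{Statements of General Results}

The following are the two main theorems of \cite{WK}. The first concerns the
maximum distortion class.

\begin{theorem}\label{thm:max}
For all $D,E\ge0$,
\begin{equation}\label{eq:max-low}
R_m(D|E)\ge R_{WZ}(D|W)\quad\text{for every }W\in\cW_1(E),
\end{equation}
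and
\begin{align}
R_m(D|E)&\le\min_{V\in\cV(E,D)}\ \max_{W\in\cW_1(E)}\phi(V,W)
\label{eq:max-up}\\
&=\max_{W\in\cW_1(E)}\ \min_{V\in\cV(E,D)}\phi(V,W)=:\tilde R.
\label{eq:saddle}
\end{align}
The same bounds hold under the criterion \eqref{eq:excess}.
\end{theorem}

\begin{remark}
At $D=0$, the lower bound is proved in \cite{WK} in the form
$\lim_{\epsilon\downarrow0}\max_{W\in\cW_1(E)}R_{WZ}(\epsilon|W)$. This follows
from \eqref{eq:max-low}, since $R_{WZ}(\epsilon|W)\le R_{WZ}(0|W)$. Our proof
needs no separate case for $D=0$.
\end{remark}

The second theorem concerns the average distortion class.

\begin{theorem}\label{thm:ave}
Let $\lambda\in[0,1]$ and $W_1,W_2$ satisfy
$\lambda e(W_1)+(1-\lambda)e(W_2)\le E$. Then there are
$D_1,D_2\in[0,d_{\max}]$ with $\lambda D_1+(1-\lambda)D_2\le D$ and
\begin{equation}\label{eq:ave-low}
R_a(D|E)\ge R_{HB}(D_1,D_2|W_1,W_2).
\end{equation}
Moreover,
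\begin{equation}\label{eq:ave-up}
R_a(D|E)\le\min_{V\in\cV(E,D)}I(U;X).
\end{equation}
\end{theorem}

In \cite{WK}, the bound \eqref{eq:ave-low} is written as a maximum over
$(\lambda,W_1,W_2)$ of a minimum over $(D_1,D_2)$. The special case displayed
there is obtained by taking for $W_1$ a channel with constant output.

\subsection{Binary Hamming Example}

This example, which is not used later, shows the roles of $\rho$ and $\kappa$.
Let $X$ be a uniform bit, let $d$ and $e$ be the Hamming distortion, and let
$0<E\le\frac12$. Fix $\theta\in[0,1]$ and $p\in[0,\frac12]$. Write
$a*b=a(1-b)+(1-a)b$ and $r=p*E$, and let $h$ be the binary entropy.

Let both $V$ and $Q$ give mass $1-\theta$ to the identity map. Let
$V(\cdot|x)$ give masses $\theta(1-p)$ and $\theta p$ to the constant maps $x$
and $x\oplus1$. Let $Q(\cdot|y)$ give masses $\theta(1-r)$ and $\theta r$ to
the constant maps $y$ and $y\oplus1$. If $e_n(x^n,y^n)=\tau$, then
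\[
\rho_n=\theta p+(1-\theta)\tau,\qquad
\kappa_n=\theta\big[-(p*\tau)\log r-(1-p*\tau)\log(1-r)-h(p)\big].
\]
Both are nondecreasing in $\tau$. Lemma~\ref{lem:code} below therefore
approaches rate $\theta[h(p*E)-h(p)]$ and distortion $\theta p+(1-\theta)E$
for \emph{every} pair of sequences with $\tau\le E$. These points give the
Wyner-Ziv function of the binary symmetric channel with crossover probability
$E$ \cite{WZ}. So the lower bound \eqref{eq:max-low} is attained, as was found
in \cite{WK}.

\section{Proof of Theorem \ref{thm:max}}\label{sec:max}

It is enough to prove the lower bound under \eqref{eq:mean} and the upper
bound under \eqref{eq:excess}.

\subsection{Proof of Converse Part}

Let $R$ be achievable, let $W\in\cW_1(E)$, and put $W_s=(1-s)W+sW_0$ for
$0<s<1$. Either $e(W_s)<E$ or $e(W_s)=0$. In both cases
$p_n:=\Pr\{e_n(X^n,Y^n)>E\}$ tends to zero under $W_s^{\times n}$.

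Modify this channel by substituting the output of $W_0^{\times n}$ whenever
$e_n>E$. The modified channel always has $e_n\le E$, so it belongs to
$\cW_m(E)$. The modification changes the expected distortion of any code by at
most $p_nd_{\max}$. Hence $R\ge R_{WZ}(D|W_s)$, and by \eqref{eq:WZ} there is
$V_s$ with
\[
d(V_s,W_s)\le D,\qquad \phi(V_s,W_s)\le R.
\]
Let $V$ be a limit point of $V_s$ as $s\to0$. Then $d(V,W)\le D$ and
$\phi(V,W)\le R$, and \eqref{eq:WZ} gives \eqref{eq:max-low}. \done

\subsection{Proof of Direct Part}

We build a code for individual sequences, choose its parameters, and apply it
to the class $\cW_m(E)$.

\subsubsection{Code for Individual Sequences}

\begin{lemma}\label{lem:code}
Fix $(V,Q)$ such that $\kappa$ is finite, and fix $R\ge0$ and $0<\delta<1$.
For all large $n$ there is a code with $M=\lceil2^{n(R+2\delta)}\rceil$
messages such that
\[
\Pr\big\{d_n\big(x^n,\psi_n(\varphi_n(x^n),y^n)\big)
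>\rho_n(x^n,y^n)+\delta\big\}\le16\delta
\]
for every pair $(x^n,y^n)$ with $\kappa_n(x^n,y^n)\le R$. The probability is
over the private randomness of the encoder.
\end{lemma}

\begin{IEEEproof}
We write $\bx,\by,\bu$ for sequences of length $n$, $V(\bu|\bx)$ and
$Q(\bu|\by)$ for the product channels, and
$\bu(\by)=(u_1(y_1),\dots,u_n(y_n))$. Put $q=\delta2^{-n(R+\delta)}$.

\emph{The code.} For $1\le m\le M$ and $\bu\in\cU^n$, draw independent marks
$Z(m,\bu)$, uniform on $(0,1]$. We call the row $Z(m,\cdot)$ the $m$th bin. It
determines two lists,
\[
\cA_m(\bx)=\{\bu:Z(m,\bu)\le qV(\bu|\bx)\},\qquad
\cB_m(\by)=\{\bu:Z(m,\bu)\le \delta Q(\bu|\by)\}.
\]
Call $m$ \emph{admissible} for $\bx$ if $\cA_m(\bx)\ne\emptyset$. The encoder
sends a uniformly chosen admissible $m$. The decoder outputs $\bu(\by)$, where
$\bu$ is the lexicographically first word of $\cB_m(\by)$. If there is nothing
to choose from, either of them returns a fixed default value.

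\emph{One bin.} Fix a pair with $\kappa_n(\bx,\by)\le R$. Call $\bu$
\emph{good} if
\[
d_n(\bx,\bu(\by))\le\rho_n(\bx,\by)+\delta
\quad\text{and}\quad
V(\bu|\bx)\le2^{n(R+\delta)}Q(\bu|\by),
\]
and \emph{bad} otherwise. When $\bu$ is drawn from $V(\cdot|\bx)$, the
quantities $d_n(\bx,\bu(\by))$ and
$\frac1n\log\frac{V(\bu|\bx)}{Q(\bu|\by)}$ are averages of $n$ independent
terms, with means $\rho_n(\bx,\by)$ and $\kappa_n(\bx,\by)$. The terms are
bounded by a constant that depends only on $V$, $Q$ and $d$. By Chebyshev's
inequality, the bad words have total $V(\cdot|\bx)$-probability at most
$\delta$, for all $n$ beyond a threshold that does not depend on the pair.

Since $\sum_\bu V(\bu|\bx)=1$ and $q\le1$,
\begin{equation}\label{eq:adm}
\Pr\{m\text{ is admissible}\}=1-\prod_\bu\big(1-qV(\bu|\bx)\big)
\ge1-\exp(-q)\ge q/2.
\end{equation}
Call $m$ \emph{faulty} if it is admissible and
$d_n(\bx,\psi_n(m,\by))>\rho_n(\bx,\by)+\delta$. A good word satisfies
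$qV(\bu|\bx)\le\delta Q(\bu|\by)$, so a good word in $\cA_m(\bx)$ also lies in
$\cB_m(\by)$. If it is the only word there, the decoder uses it and $m$ is not
faulty. Thus $m$ can be faulty only if $\cA_m(\bx)$ contains a bad word, or if
there are distinct words $\bu\in\cA_m(\bx)$ and $\bu'\in\cB_m(\by)$. Distinct
words have independent marks, so
\begin{equation}\label{eq:faulty}
\Pr\{m\text{ is faulty}\}\le\sum_{\bu\text{ bad}}qV(\bu|\bx)
+\sum_{\bu\ne\bu'}qV(\bu|\bx)\,\delta Q(\bu'|\by)\le2\delta q.
\end{equation}

\emph{All bins.} Whether $m$ is admissible, and whether it is faulty, depends
only on the $m$th bin. Hence the number $N_a$ of admissible messages and the
number $N_f$ of faulty messages are both binomial. By \eqref{eq:adm},
\eqref{eq:faulty} and Proposition~\ref{prop:binomial},
\[
\Pr\{N_a\le Mq/4\}+\Pr\{N_f\ge4\delta Mq\}
\le\exp(-Mq/16)+\exp(-2\delta Mq/3).
\]
As $Mq\ge\delta2^{n\delta}$, the right side is doubly exponentially small.
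There are at most $(|\cX||\cY|)^n$ pairs. So, for large $n$, some realization
of the marks has $N_a>Mq/4$ and $N_f<4\delta Mq$ for all pairs with
$\kappa_n\le R$. Fix this realization. The probability in the statement is
then exactly $N_f/N_a$, which is less than $16\delta$.
\end{IEEEproof}

\subsubsection{Choice of the Test Channel and the Decoder}

\begin{lemma}\label{lem:saddle}
For every $\delta>0$ there are $V\in\cV(E,D)$ and $Q$ with positive entries
such that $\kappa(W)\le\tilde R+\delta$ for all $W\in\cW_1(E)$.
\end{lemma}

\begin{IEEEproof}
Let $\mathcal{Q}$ be the compact convex set of channels
$2^{-\delta}Q'+(1-2^{-\delta})/|\cU|$ with $Q'\in\cP(\cU|\cY)$. On
$\cV(E,D)\times\mathcal{Q}\times\cW_1(E)$, the quantity $\kappa(W)$ is
continuous and affine in $W$. It is convex in $(V,Q)$, because the relative
entropy is jointly convex.

Given $W$, let $V$ minimize $\phi(\cdot,W)$ over $\cV(E,D)$, and take
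$Q'=P_{U|Y}$ (arbitrary where $P_Y$ vanishes). Then $Q\ge2^{-\delta}Q'$, so
\eqref{eq:var} gives $\kappa(W)\le\phi(V,W)+\delta\le\tilde R+\delta$. Thus
$\max_W\min_{(V,Q)}\kappa(W)\le\tilde R+\delta$, and
Proposition~\ref{prop:minimax} exchanges the maximum and the minimum.
\end{IEEEproof}

This lemma also proves \eqref{eq:saddle}. Indeed, $\phi(V,W)\le\kappa(W)$ shows
that the min-max is at most $\tilde R+\delta$ for every $\delta>0$, and a
min-max is never smaller than the corresponding max-min.

\subsubsection{Code for General Channel}

Fix $0<\delta<1$ and take $(V,Q)$ from Lemma~\ref{lem:saddle}. Consider a pair
$(x^n,y^n)$ with
\begin{equation}\label{eq:regular}
e_n(x^n,y^n)\le E
\quad\text{and}\quad
(1-\delta)P_{x^n}(a)\le P_X(a)\ \text{ for all }a\in\cX.
\end{equation}
We complete its scaled empirical distribution to a law with marginal $P_X$, at
no cost in $e$. That is, we define a channel $W$ by
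\[
P_X(a)W(b|a)=(1-\delta)P_{x^ny^n}(a,b)
+\big[P_X(a)-(1-\delta)P_{x^n}(a)\big]W_0(b|a).
\]
Then $e(W)=(1-\delta)e_n(x^n,y^n)\le E$, so $W\in\cW_1(E)$. Since $\kappa$ and
$\rho$ are nonnegative,
\[
(1-\delta)\kappa_n(x^n,y^n)\le\kappa(W)\le\tilde R+\delta,\qquad
(1-\delta)\rho_n(x^n,y^n)\le\rho(W)\le D.
\]

Now use the code of Lemma~\ref{lem:code} with
$R=(\tilde R+\delta)/(1-\delta)$. Its rate is at most $R+2\delta+1/n$. By the
law of large numbers for $X^n$ and the definition of $\cW_m(E)$, the pair
$(X^n,Y^n)$ violates \eqref{eq:regular} with probability at most $2\delta$,
for all large $n$ and uniformly over the class. Conditioning on $(X^n,Y^n)$,
we obtain
\[
\Pr\Big\{d_n(X^n,\hat X^n)>\frac{D}{1-\delta}+\delta\Big\}\le18\delta
\]
for every member of $\cW_m(E)$. Since $\delta$ is arbitrary, $\tilde R$ is
achievable under \eqref{eq:excess}. This proves \eqref{eq:max-up}. \done

\section{Proof of Theorem \ref{thm:ave}}\label{sec:ave}

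\subsection{Proof of Converse Part}

As in \cite{WK}, we use the mixture
$W^n=\lambda W_1^{\times n}+(1-\lambda)W_2^{\times n}$, which belongs to
$\cW_a(E)$. Put $R=R_a(D|E)$. For each $k\ge1$ there is a code of rate at most
$R+1/k$ whose expected distortion on the mixture is at most $D+1/k$. We may
take its encoder to be deterministic. Let $D_j^{(k)}$ be its expected
distortion on $W_j^{\times n}$. Then
\[
\lambda D_1^{(k)}+(1-\lambda)D_2^{(k)}\le D+1/k,
\]
so a limit point $(D_1,D_2)$ of these pairs satisfies
$\lambda D_1+(1-\lambda)D_2\le D$.

Apply the $k$th code to consecutive blocks, use its decoder at both receivers,
and ignore an incomplete last block. This gives Heegard-Berger codes of all
large lengths, with rate at most $R+1/k$ and distortions $D_j^{(k)}+o(1)$.
Letting $k\to\infty$ along the convergent subsequence proves
\eqref{eq:ave-low}. \done

\subsection{Proof of Direct Part}

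Fix $V\in\cV(E,D)$ and $0<\delta<1$. Use the code of Lemma~\ref{lem:code} with
$Q(u|y)=P_U(u)$ and $R=I(U;X)+\delta$. Now
$\kappa(x,y)=D(V(\cdot|x)\|P_U)$ is finite, depends only on $x$, and has mean
$I(U;X)$. By the law of large numbers, $\Pr\{\kappa_n(X^n,Y^n)>R\}\le\delta$
for large $n$, whatever the channel is. Therefore
\[
\mathbb{E}[d_n(X^n,\hat X^n)]
\le\mathbb{E}[\rho_n(X^n,Y^n)]+\delta+17\delta d_{\max}.
\]
For a member of $\cW_a(E)$, let
$\bar W(b|a)=\frac1n\sum_{t=1}^n\Pr\{Y_t=b\,|\,X_t=a\}$. Each $X_t$ has law
$P_X$, so $\mathbb{E}[f_n(X^n,Y^n)]=f(\bar W)$ for every $f$. Taking $f=e$
shows that $\bar W\in\cW_1(E)$. Taking $f=\rho$ then gives
$\mathbb{E}[\rho_n(X^n,Y^n)]=d(V,\bar W)\le D$. The rate is at most
$I(U;X)+3\delta+1/n$, and $\delta$ is arbitrary. This proves
\eqref{eq:ave-up}. \done

\section{Conclusion}

We derived both upper bounds of Watanabe and Kuzuoka from one code for
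individual sequences. The two channel classes differ only in the choice of
$Q$. Under the maximum distortion constraint, $Q$ comes from the minimax
theorem, and under the average distortion constraint it ignores the
side-information. The gap between the upper and lower bounds is the same as in
\cite{WK}, and we have not attempted to close it.

\appendix

\subsection{Minimax Theorem}

\begin{proposition}[a special case of \cite{Sion}]\label{prop:minimax}
Let $A$ and $B$ be nonempty compact convex subsets of Euclidean spaces. Let
$g:A\times B\to\mathbb{R}$ be continuous, convex in its first argument and
concave in its second. Then $\min_a\max_b g(a,b)=\max_b\min_a g(a,b)$.
\end{proposition}

\subsection{Binomial Tails}

\begin{proposition}[Chernoff bounds]\label{prop:binomial}
Let $N$ be binomial. If $\mathbb{E}[N]\ge\mu$, then
$\Pr\{N\le\mu/2\}\le\exp(-\mu/8)$. If $\mathbb{E}[N]\le\mu$, then
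$\Pr\{N\ge2\mu\}\le\exp(-\mu/3)$.
\end{proposition}

\begin{IEEEproof}
For $t>0$ we have $\mathbb{E}[t^N]\le\exp((t-1)\mathbb{E}[N])$. Markov's
inequality with $t=\frac12$ and $t=2$ gives the bounds
$2^{\mu/2}\exp(-\mu/2)$ and $4^{-\mu}\exp(\mu)$, which imply the stated ones.
\end{IEEEproof}

\end{document}
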